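\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quasisymmetric classification of McMullen Julia sets]{Quasisymmetric classification of McMullen Julia sets beyond the escaping case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_\lambda$ be the Julia set of $f_\lambda(z)=z^m+\lambda/z^\ell$, where $1/\ell+1/m<1$. We give a dynamical condition under which $J_\lambda$ is quasisymmetrically equivalent to a standard Cantor set, a standard Cantor set of circles or a round carpet. The condition is also necessary if $J_\lambda$ contains no recurrent critical point, and for carpets this necessity holds for all rational maps. Non-recurrence cannot be dropped: for every $(\ell,m)$ we construct a Julia set which is quasisymmetrically equivalent to a round carpet although a critical orbit accumulates on a peripheral circle. We also determine exactly when two Cantor circle Julia sets of McMullen maps are quasisymmetrically equivalent, disproving a conjecture of Qiu, Yang and Yin.
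\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $\ell,m\geq2$ with $1/\ell+1/m<1$. The attractor $C_{\ell,m}\subset[0,1]$ of the contractions $x\mapsto(1-x)/\ell$ and $x\mapsto1+(x-1)/m$ is a \emph{standard Cantor set}. Its product $A_{\ell,m}=C_{\ell,m}\times\T$ with the unit circle is a \emph{standard Cantor set of circles}. A (\emph{Sierpi\'nski}) \emph{carpet} is a nowhere dense set obtained from the sphere $\EC$ by removing a sequence of Jordan domains whose closures are pairwise disjoint and whose diameters tend to zero \cite{Why58}. The boundaries of these domains are the \emph{peripheral circles}, and the carpet is \emph{round} if all of them are geometric circles.

Two metric spaces are \emph{quasisymmetrically} (\emph{q.s.}) \emph{equivalent} if there are a homeomorphism $h$ between them and a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
|h(x)-h(y)|\leq\eta(t)\,|h(x)-h(z)|\quad\text{whenever}\quad|x-y|\leq t\,|x-z|.
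\]

We are concerned with the Julia sets $J_\lambda$ of the \emph{McMullen maps}
\[
f_\lambda(z)=z^m+\lambda/z^\ell,\qquad\lambda\in\C\setminus\{0\}.
\]
The $\ell+m$ critical points other than $0$ and $\infty$ are called \emph{free}. Let $P_\lambda$ be the closure of the orbits of the free critical values, let $\Lambda$ be the set of parameters for which these orbits are bounded, and let $B_\lambda$ be the immediate basin of $\infty$. We write $\omega(x)$ for the accumulation set of the orbit of $x$, and call $x$ \emph{recurrent} if $x\in\omega(x)$.

For $\lambda\notin\Lambda$, the Julia set is a Cantor set, a Cantor set of circles or a carpet \cite{DLU05}. Qiu, Yang and Yin proved that it is then q.s.\ equivalent to $C_{3,3}$, to $A_{\ell,m}$ or to a round carpet, respectively \cite[Theorem 1.1]{QYY18}. For $\lambda\in\Lambda$ they obtained round carpets under further hypotheses, when $\lambda>0$ or $\ell=m$. Our first result covers all exponents and all complex parameters, and it includes a converse. Consider the condition
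\begin{itemize}
\item[$(*)$] \emph{the periodic Fatou components of $f_\lambda$ have pairwise disjoint closures, and their boundaries do not meet $P_\lambda$.}
\end{itemize}
It holds automatically for $\lambda\notin\Lambda$. If $B_\lambda$ is the only periodic Fatou component, it just says that $P_\lambda\cap\partial B_\lambda=\emptyset$.

\begin{thm}\label{main}
Let $\lambda\in\C\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $(*)$ holds, then $J_\lambda$ is q.s.\ equivalent to $C_{3,3}$, to $A_{\ell,m}$ or to a round carpet. For $\lambda\in\Lambda$ the last case occurs.
\item[(b)] If $J_\lambda$ is q.s.\ equivalent to one of these sets and contains no recurrent critical point, then $(*)$ holds.
\end{enumerate}
\end{thm}

Qiu, Yang and Zeng asked when a carpet Julia set of an arbitrary rational map is q.s.\ equivalent to a round carpet \cite[(Q2)]{QYZ19}. Extending work of Bonk, Lyubich and Merenkov \cite{BLM16}, they proved that this is so if no critical orbit accumulates on a peripheral circle. They also showed that, for semi-hyperbolic maps, such an accumulation destroys the uniform relative separation required in Bonk's criterion \cite{Bon11}. This does not decide the question, because round carpets need not be uniformly relatively separated. Recently Ntalampekos \cite{Nta25} gave a geometric uniformization criterion that assumes no separation, and Luo and Ntalampekos \cite{LN26} used it to characterize the geometrically finite maps whose Fatou components can be made round simultaneously. For those maps every critical orbit in the Julia set is finite. We answer the question for all maps without recurrent critical points in the Julia set.

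\begin{thm}\label{general}
Let $f$ be a rational map whose Julia set $J$ is a carpet. If $J$ is q.s.\ equivalent to a round carpet, then every point of a peripheral circle at which a critical orbit accumulates lies in $\omega(c)$ for some recurrent critical point $c\in J$.

Hence, if $J$ contains no recurrent critical point, then $J$ is q.s.\ equivalent to a round carpet if and only if no critical orbit accumulates on a peripheral circle.
\end{thm}

It is natural to expect the last equivalence to hold with no assumption on recurrence. This is false, already for McMullen maps.

\begin{thm}\label{examples}
For every $(\ell,m)$ there are $\lambda_*,\lambda_{**}\in\Lambda$ for which the Julia sets are carpets, a free critical orbit accumulates on $\partial B_\lambda$, and the following hold.
\begin{enumerate}
\item[(a)] The peripheral circles of $J_{\lambda_*}$ are uniform quasicircles and are uniformly relatively separated. In particular, $J_{\lambda_*}$ is q.s.\ equivalent to a round carpet.
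\item[(b)] The free critical points of $f_{\lambda_{**}}$ are non-recurrent, and $J_{\lambda_{**}}$ is not q.s.\ equivalent to any round carpet.
\end{enumerate}
\end{thm}

Thus neither $(*)$ in Theorem \ref{main}(a) nor non-recurrence in Theorem \ref{main}(b) can be omitted. For a recurrent critical orbit accumulating on a peripheral circle, we obtain a necessary condition (Proposition \ref{obstruction}) and a sufficient one (Lemma \ref{criterion}), but not a characterization.

One may also ask which Julia sets are equivalent to each other. For postcritically finite McMullen maps with $\ell=m$ this was settled by Gao, Yang and Zeng \cite{GYZ26}. Write $J_{\ell,m}$ for the Julia set of any $f_\lambda$ for which it is a Cantor set of circles. Conformal dimension distinguishes many of these sets \cite{HP12,QYY18}, and it was conjectured in \cite[\S3]{QYY18} that different ordered pairs $(\ell,m)$ always give inequivalent ones. The correct statement is as follows.

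\begin{thm}\label{circles}
The sets $J_{\ell,m}$ and $J_{\ell',m'}$ are q.s.\ equivalent if and only if $\{\ell,m\}=\{\ell',m'\}$, or these two pairs are $\{a,a^5\}$ and $\{a^2,a^3\}$ for some integer $a\geq2$.
\end{thm}

For instance, $J_{2,32}$ and $J_{4,8}$ are q.s.\ equivalent. As in the conjecture, these are equivalences of metric spaces, and we do not claim that they extend to the sphere.

In \S\ref{sec-prelim} we prove a uniformization criterion and Theorem \ref{main}(a). Theorem \ref{circles} is proved in \S\ref{sec-circles}, and Theorems \ref{general} and \ref{main}(b) in \S\ref{sec-nonrec}. The constructions for Theorem \ref{examples} occupy \S\ref{sec-examples}.

\section{Preliminaries and the sufficient condition}\label{sec-prelim}

We usually drop the subscript $\lambda$. Let $T$ be the Fatou component containing $0$, so that $f^{-1}(B)=B\cup T$. Put $d=\ell+m$, let $\Gamma$ be the group of $d$-th roots of unity, and write $\Gamma X=\bigcup_{\zeta\in\Gamma}\zeta X$. Since
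\begin{equation}\label{symmetry}
f(\zeta z)=\zeta^mf(z)\qquad(\zeta\in\Gamma),
\end{equation}
the group $\Gamma$ preserves $J$, $B$ and $T$. It acts transitively on the free critical points. We write $\D(x,r)$ for a disk and $\D_r=\D(0,r)$.

For $\lambda\in\Lambda$ the Julia set is connected \cite{DR13}, so the Fatou components are simply connected. The Riemann--Hurwitz formula then gives $B\neq T$. The B\"ottcher coordinate maps $B$ onto $\EC\setminus\ol\D$, conjugates $f$ to $z^m$ and commutes with $\Gamma$.

\subsection{The basin of infinity}

A boundary point of a Jordan domain has arbitrarily small neighborhoods which meet the domain in a connected set. Consequently:
\begin{equation}\label{onesided}
\parbox{0.85\textwidth}{if $U$ is a Jordan domain and $x$ is not critical, then $x$ is on the boundary of at most one component of $f^{-1}(U)$.}
\end{equation}
For $\ell=m$, part (a) of the next lemma is due to Devaney; see \cite[\S7]{QWY12}. Related symmetry arguments appear in \cite[\S2]{GYZ26}.

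\begin{lema}\label{basin}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] If $\partial B$ is locally connected, then it is a Jordan curve.
\item[(b)] If $P\cap\partial B=\emptyset$, then $B$ and $T$ are quasidisks with disjoint closures. The same is true for all nearby parameters, and $\ol B\cup\ol T$ moves holomorphically.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Suppose that two external rays land at the same point $x$, and let $s\in(0,1/2]$ be the distance between their angles in $\R/\mathbb Z$. Their rotations by $e^{2\pi i/d}$ land at a point different from $x$. So the two pairs of angles are disjoint and unlinked, which forces $s<1/d$. The images of the two rays are therefore distinct and land together, and their angles are at distance $\min\{ms,1-ms\}$. This distance is again less than $1/d$, while $1-ms>\ell/d$. Hence it equals $ms$. By induction $m^ks<1/d$ for all $k$, which is absurd.

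(b) On disks of a fixed radius centered on $\partial B$, all inverse branches of all iterates are univalent. By Koebe's theorem and non-normality on $J$, we get $|(f^n)'|\geq2$ on $\partial B$ for some $n$. As for hyperbolic polynomials, the external rays then converge uniformly. So $\partial B$ is locally connected, and it is a Jordan curve by (a). No critical point lies on $\partial B\cup\partial T$, and \eqref{onesided} gives $\ol B\cap\ol T=\emptyset$.

Let $U$ be a thin Jordan neighborhood of $\ol B$, and let $U_n$ be the component of $f^{-n}(U)$ containing $B$. By expansion, $U_n$ shrinks to $\ol B$. For large $n$ the map $f^n:U_n\to U$ is thus polynomial-like, with $\infty$ as its only critical point. By the straightening theorem \cite{DH85}, $B$ is a quasidisk. So is $T$, since $\infty$ is the only critical value of $f$ in $U$. This structure persists under perturbation. The B\"ottcher coordinates give a holomorphic motion of $B$, which lifts to $T$ and extends to the closures.
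\end{proof}

\subsection{Q.S. uniformization of carpets}

A family of Jordan curves consists of \emph{uniform quasicircles} if all are $K$-quasicircles for one $K$. It is \emph{uniformly relatively separated} if $\dist(\gamma,\gamma')/\min\{\diam\gamma,\diam\gamma'\}$ has a positive lower bound over pairs of distinct members. We use two known results.

\begin{thm}[{\cite[Corollary 1.2]{Bon11}}]\label{Bonk}
A carpet whose peripheral circles are uniformly relatively separated uniform quasicircles is q.s.\ equivalent to a round carpet.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{QYZ19}}]\label{QYZ}
If the Julia set of a rational map is a carpet and $\omega(c)$ misses the peripheral circles for every critical point $c$, then the Julia set is q.s.\ equivalent to a round carpet.
\end{thm}

Earlier applications of Theorem \ref{Bonk} pull back neighborhoods of finitely many Fatou components. We need a version that allows infinitely many. Let $\MT$ be a family of bounded Fatou components with $T\in\MT$. For a bounded Fatou component $V$ in the basin of $\infty$, let $t(V)$ be the least $t\geq0$ with $f^t(V)\in\MT$, and put $V^*=f^{t(V)}(V)$. Distances in the next lemma are Euclidean.

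\begin{lema}\label{criterion}
Let $\lambda\in\Lambda$, and suppose that $B$ is a quasidisk and is the only periodic Fatou component. Suppose that every $A\in\MT$ is given a bounded Jordan domain $N(A)\supset\ol A$, called its collar, such that for some constants $K$ and $\mu>0$:
\begin{enumerate}
\item[(i)] $A$ is a $K$-quasidisk and $\operatorname{mod}(N(A)\setminus\ol A)\geq\mu$;
\item[(ii)] for every bounded Fatou component $V$, the map $f^{t(V)}$ sends a neighborhood of $\ol V$ conformally onto $N(V^*)$;
\item[(iii)] if $A,A'\in\MT$, $s\geq0$, and $W=f^s(A')\neq A$ meets $N(A)$, then $\diam W\leq\dist(W,A)$.
\end{enumerate}
Then $J$ is a carpet satisfying the hypotheses of Theorem \ref{Bonk}.
\end{lema}

\begin{proof}
Let $V$ be a bounded Fatou component, and let $\psi$ be the inverse of the map in (ii). By (i) and Koebe's theorem, there are $\kappa,\kappa',L>0$, depending only on $\mu$, with the following properties. The $2\kappa\diam V^*$-neighborhood $N'$ of $V^*$ lies in $N(V^*)$. On $N'$, a constant multiple of $\psi$ is $L$-bi-Lipschitz. The image of the $\kappa\diam V^*$-neighborhood of $V^*$ contains the $\kappa'\diam V$-neighborhood of $V$. In particular, the Fatou components are uniform quasidisks.

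Given two distinct components, name them $V,W$ so that $V$ is bounded and either $W=B$ or $t(W)\leq t(V)$. Assume that $\dist(V,W)<\kappa'\diam V$. Then $W'=f^{t(V)}(W)$ is a forward image of a member of $\MT$, and $\dist(W',V^*)<\kappa\diam V^*$. Also $W'\neq V^*$, since $W$ meets $\psi(N(V^*))$ and $\psi(V^*)=V$. By (iii), $W'\subset N'$. Hence $W=\psi(W')$ and $\diam W\leq L^2\dist(W,V)$. This proves uniform relative separation.

The bounded components are disjoint, lie in a bounded set, and have area comparable to their squared diameter. So their diameters tend to zero, and $J$ is a carpet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \cite[Theorem 1.1]{QYY18} we may assume that $\lambda\in\Lambda$. The boundary of a parabolic basin or of a rotation domain meets $P$, so all periodic Fatou components are attracting. Lemma \ref{basin}(b) applies, and $P\cap\ol T=\emptyset$. Choose a Jordan neighborhood $D$ of $\ol T$ disjoint from $P\cup\ol B$. All its pullbacks are univalent. If $B$ is the only periodic component, Lemma \ref{criterion} with $\MT=\{T\}$ and $N(T)=D$ finishes the proof.

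Otherwise some free critical point is attracted to a bounded cycle. By \eqref{symmetry} all critical points lie in the Fatou set. So $f$ is hyperbolic and $J$ is locally connected. The preimages of $B$ are Jordan domains, and we claim that every other Fatou component $U$ is one too.

If not, there is a Jordan curve $\gamma\subset U\cup\{x\}$, with $x\in\partial U$, whose inside meets $J$. Let $n$ be least such that $f^n$ has a zero inside $\gamma$. Then $f^n$ has no pole there, so $f^n(\gamma)$ winds around $0$. A closed curve winding around $0$ meets each of its rotations, as one sees from its points of least and greatest modulus. But $f^n(\gamma)\subset U'\cup\{x'\}$, where $U'=f^n(U)$ and $x'=f^n(x)\in J$. For $\zeta\in\Gamma\setminus\{1\}$ we have $\zeta x'\neq x'$. We also have $\zeta U'\cap U'=\emptyset$, because $U'$ is simply connected and contains neither $0$ nor $\infty$. This contradiction proves the claim.

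If two distinct components had a common boundary point, then by \eqref{onesided} the same would hold for all their forward images, contrary to $(*)$. By local connectivity, the diameters of the components tend to zero. Thus $J$ is a carpet, and Theorem \ref{QYZ} applies.
\end{proof}

\section{Quasisymmetrically equivalent Cantor circles}\label{sec-circles}

Le Donne and Xie \cite{LX16} showed that, for suitable fiberings, a fiber-preserving quasisymmetric map is bi-Lipschitz. The next lemma is a simple version of this principle for compact fibers.

\begin{lema}\label{fibers}
Let $C,C'\subset[0,1]$ be Cantor sets. Then $C\times\T$ and $C'\times\T$ are q.s.\ equivalent if and only if $C$ and $C'$ are bi-Lipschitz equivalent.
\end{lema}

\begin{proof}
Sufficiency is clear. Let $h:C\times\T\to C'\times\T$ be $\eta$-quasisymmetric. It maps components onto components, so it induces a bijection $g:C\to C'$. Take distinct $x,y\in C$, and put $\delta=|x-y|$ and $\delta'=|g(x)-g(y)|$. Cut $\{x\}\times\T$ into at most $8/\delta$ arcs of length at most $\delta$.

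Let $u$ be an endpoint of one of these arcs, and choose $w\in\{y\}\times\T$ with $|h(u)-h(w)|=\delta'$. Every point $u'$ of the arc satisfies $|u-u'|\leq\delta\leq|u-w|$. So the image of the arc has diameter at most $2\eta(1)\delta'$. These images cover a circle of diameter $2$, and hence $\delta\leq8\eta(1)\delta'$. The same argument applies to $h^{-1}$.
\end{proof}

A self-similar set is \emph{dust-like} if its first-level pieces are disjoint. Rao, Ruan and Wang \cite{RRW12} proved that two dust-like sets, each generated by two similarities, are bi-Lipschitz equivalent if and only if their unordered pairs of ratios either coincide or are $\{\rho,\rho^5\}$ and $\{\rho^2,\rho^3\}$ for some $0<\rho<1$. (In the second case both sets split into three copies of themselves with ratios $\rho^2,\rho^5,\rho^6$.)

\begin{proof}[Proof of Theorem \ref{circles}]
By \cite[Theorem 1.1(b)]{QYY18}, the set $J_{\ell,m}$ is q.s.\ equivalent to $C_{\ell,m}\times\T$. The set $C_{\ell,m}$ is dust-like with ratios $1/\ell$ and $1/m$. Apply Lemma \ref{fibers} and the theorem just quoted. In the exceptional case $a=1/\rho$ is one of the four exponents, so it is an integer.
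\end{proof}

\section{The non-recurrent case}\label{sec-nonrec}

In this section $f$ is any rational map, and we use the spherical metric. It is known that two round Fatou components cannot touch at a critical point; see \cite{LN26}. We need an estimate of this kind that is uniform over all components and all scales.

\begin{prop}\label{obstruction}
Suppose that the Julia set $J$ of $f$ is q.s.\ equivalent to a round carpet. Then $f$ has no parabolic cycle, and every critical point $c\in J$ satisfies
\[
\inf_V\frac{\dist(c,V)}{\diam V}>0,
\]
where $V$ ranges over all Fatou components.
\end{prop}

\begin{proof}
A quasisymmetric embedding of a round carpet into $\EC$ extends to a quasisymmetric homeomorphism of $\EC$ \cite[Proposition 5.1]{Bon11}. So some quasisymmetric $h:\EC\to\EC$ maps all Fatou components onto round disks. It follows that, for some $\kappa>0$:
\begin{equation}\label{porous}
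\parbox{0.85\textwidth}{if $V$ is a Fatou component, $x\notin V$ and $r<\kappa$, then $\D(x,r)\setminus V$ contains a disk of radius $\kappa r$.}
\end{equation}
Distinct attracting petals at a parabolic point lie in distinct Fatou components. As $J$ is a carpet, such a point has only one petal. Its immediate basin then contains sectors with opening arbitrarily close to $2\pi$, contrary to \eqref{porous}. So there is no parabolic cycle.

Choose charts at $c$ and $f(c)$ in which $f(z)=z^k$, where $k\geq2$. Suppose first that $c\in\partial V$. Near $c$, the preimage of the Jordan domain $f(V)$ has $k$ components accumulating at $c$. All of them lie in $V$, since $J$ is a carpet. This is impossible for the Jordan domain $V$.

Now suppose that $\dist(c,V_n)/\diam V_n\to0$. By the last paragraph we may take the $V_n$ distinct, so that they shrink to $c$. We work in the charts. Since $f(V_n)$ is simply connected and omits $0$, the set $V_n'=e^{2\pi i/k}V_n$ is a second Fatou component. Choose $r_n$ with
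\[
\dist(0,V_n)/r_n\to0\quad\text{and}\quad r_n/\diam V_n\to0.
\]
Apply \eqref{porous} to $f(V_n)$ in $\D(0,r_n^k)$ and pull back by $z^k$. This gives a disk $E_n\subset\D(0,r_n)$, of radius comparable to $r_n$, which misses $V_n\cup V_n'$.

Apply $h$, and rescale about $h(c)$ so that $h(\D(0,r_n))$ has diameter $1$. By quasisymmetry, $V_n$ and $V_n'$ become disjoint round disks whose radii tend to $\infty$ and whose distances from the origin tend to $0$. Along a subsequence they converge to complementary half-planes. But the image of $E_n$ contains a disk of definite radius, at bounded distance from the origin, which misses both of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume that $J$ is q.s.\ equivalent to a round carpet. Let $x\in\omega(c)\cap\partial U$, where $c$ is critical and $U$ is a Fatou component. There is no parabolic cycle, so $c\in J$. For the same reason, every critical point whose orbit accumulates at $x$ lies in $J$.

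Suppose that none of these critical points is recurrent. By Ma\~n\'e's theorem \cite[Theorem II]{Man93}, for each $\varepsilon>0$ there are $r>0$ and $d_0$ such that, for all $n$, every component of $f^{-n}(\D(x,r))$ has diameter at most $\varepsilon$ and is mapped with degree at most $d_0$. If $\varepsilon$ is small, all these components are simply connected. We may also assume that $U\not\subset\D(x,r)$.

For small $\delta$, choose $n$ with $f^n(c)\in\D(x,\delta)$. Let $W'\subset W$ be the components of $f^{-n}(\D(x,\delta))$ and $f^{-n}(\D(x,r))$ containing $c$. Then
\[
\operatorname{mod}(W\setminus\ol{W'})\geq\frac1{d_0}\operatorname{mod}\big(\D(x,r)\setminus\ol\D(x,\delta)\big)\longrightarrow\infty\quad\text{as }\delta\to0.
\]
A path in $U$ from $\D(x,\delta)$ to $\partial\D(x,r)$ lifts to a path from $W'$ to $\partial W$, which lies in some Fatou component $V$. Therefore
\[
\frac{\dist(c,V)}{\diam V}\leq\frac{\diam W'}{\dist(W',\partial W)}\longrightarrow0,
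\]
contradicting Proposition \ref{obstruction}. This proves the first assertion. The second follows from it and Theorem \ref{QYZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $\lambda\in\Lambda$. Then $J_\lambda$ is connected, so it is q.s.\ equivalent to a round carpet. In particular the Fatou components have disjoint closures. By Proposition \ref{obstruction}, no critical point lies on a peripheral circle, and hence no forward image of a critical point does. By Theorem \ref{general}, no critical orbit accumulates on a peripheral circle. This is $(*)$.
\end{proof}

\section{Critical orbits accumulating on a peripheral circle}\label{sec-examples}

For Theorem \ref{examples}(a), the critical orbit will approach $\partial T$ through a geometric sequence of points $y_1,y_2,\dots$. Pulling back along the orbit from $y_j$ will involve $j$ successive square roots. Each of them compensates for one step of the approach, so the preimages of $T$ stay relatively far from the critical point. The nested domains used below are of the same type as Lyubich's principal nest \cite{Lyu97}. We control the shapes of the preimages by a model which is invariant under taking a square root.

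We use S\l odkowski's theorem \cite{Slo91}: a holomorphic motion of a subset of $\C$, parametrized by $s\in\D$ with base point $0$, extends to a holomorphic motion of $\C$ whose time $s$ map is $\frac{1+|s|}{1-|s|}$-quasiconformal. Applying it to $w\mapsto(\xi(sw)-\xi(0))/(s\xi'(0))$ gives the following fact, for $0<t<1$:
\begin{equation}\label{extension}
\parbox{0.85\textwidth}{if $\xi$ is univalent on $\D_R$, then its restriction to $\ol\D_{tR}$ extends to a $\frac{1+t}{1-t}$-quasiconformal homeomorphism of $\C$.}
\end{equation}

\subsection{A quadratic model}

Let $q(z)=z^2+3/16$. Its fixed points are $1/4$, with multiplier $1/2$, and $3/4$, with multiplier $3/2$. The critical orbit increases to $1/4$.

\begin{lema}\label{model}
There is a bounded quasidisk $S$ with $\ol S\subset\{\operatorname{Re}z>0\}$, $1/4\in\partial S$ and $q^{-1}(S)=S\cup(-S)$, such that $\ol S$ misses the critical orbit of $q$.
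\end{lema}

\begin{proof}
The branch $\phi(z)=\sqrt{z-3/16}$ maps $\Pi=\C\setminus(-\infty,1/4]$ univalently into $\Pi\cap\{\operatorname{Re}z>0\}$. By Schwarz's lemma, $\phi^n\to3/4$ locally uniformly on $\Pi$. Let $\Phi$ be the local linearizer with $\Phi(0)=1/4$, $\Phi'(0)=1$ and $\Phi(2w)=\phi(\Phi(w))$. The last equation extends $\Phi$ to a univalent map of $\C\setminus(-\infty,0]$ into $\Pi$.

Put $S=\Phi(\{|\arg w|<\pi/4\})$. Then $\phi(S)=S$, and $\partial S$ consists of two disjoint analytic arcs joining $1/4$ to $3/4$. Near either endpoint, both arcs are invariant under a dilation in the linearizing coordinate. So $\partial S$ satisfies Ahlfors' three point condition. The other properties follow from $\ol S\subset\phi(\Pi)\cup\{1/4\}$.
\end{proof}

Put $\Sigma=\ol S\cup\{q^i(0):i\geq1\}$. This compact set is forward invariant, so it lies in $\D_2$. Fix a Jordan domain $N\supset\Sigma$ with $\ol N\subset\D_2\cap\{\operatorname{Re}z>0\}$. Note that
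\[
q^{-1}(\Sigma\setminus\{q(0)\})=\Sigma\cup(-\Sigma)\quad\text{and}\quad q(\ol\D_2)\subset\D_5.
\]

\begin{lema}\label{normalform}
Let $A$ be a quasidisk. Let $\sigma$ be a conformal germ with an attracting fixed point $b\in\partial A$, such that $\sigma^{-1}(A)$ and $A$ coincide near $b$. Let $x_j\notin\ol A$ converge to $b$, with $x_{j+1}=\sigma(x_j)$ for large $j$. Then some quasiconformal homeomorphism of $\EC$ maps $A$ onto the lower half-plane and $x_j$ to $2^{-j}i$ for all large $j$.
\end{lema}

\begin{proof}
Map $\EC\setminus\ol A$ conformally onto the upper half-plane, sending $b$ to $0$. By reflection, $\sigma$ becomes a real conformal germ at $0$ which attracts a neighborhood of $0$ uniformly. Its multiplier $\rho$ thus lies in $(0,1)$. By Koenigs' theorem, $x_j=\rho^jw(1+o(1))$ with $\operatorname{Im}w>0$.

A quasiconformal map supported on disjoint disks of radii comparable to $\rho^j$ moves $x_j$ to $\rho^jw$ for large $j$. A real linear map fixing $\R$ then makes $w=i$, and a radial stretch makes $\rho=1/2$. The resulting quasiconformal map of $\EC\setminus\ol A$ extends to the sphere, because $A$ is a quasidisk.
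\end{proof}

\subsection{The starting parameter}

Write $\lambda=mc^d/\ell$, so that $c$ is a free critical point. For $c>0$, the map $f$ is convex on $(0,\infty)$ and has minimum $v=f(c)=dc^m/\ell$. We have $v<c$ exactly when $c<c_1:=(\ell/d)^{1/(m-1)}$. In this range there are a fixed point $p\in(v,c)$ and a point $p'\in(c,1)$ with $f(p')=p$.

As $c\to0$ we have $f(v)\geq\lambda/v^\ell\to\infty$, because $m\ell>d$. As $c\to c_1$ we have $f(v)-v=O((c-v)^2)$, so $f(v)<c<p'$. Hence there is $\lambda_0>0$ for which
\[
c\mapsto v\mapsto p'\mapsto p\mapsto p.
\]
We work at $\lambda_0$ until further notice. The free critical points are strictly preperiodic. So $p$ is repelling, $B$ is the only periodic Fatou component, and $\partial B$ is locally connected.

By Lemma \ref{basin}(a) and real symmetry, $\partial B$ meets $(0,\infty)$ only at the landing point $\beta$ of the external ray $(\beta,+\infty)$. This is a repelling fixed point, and $\beta\geq p'>p$. Thus $p\notin\ol B$ and $P\cap\partial B=\emptyset$. Therefore Lemma \ref{basin}(b) applies, and $J$ is a carpet by Theorem \ref{main}(a).

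Let $v'>p'$ be the point with $f(v')=p'$. Since $v'\notin P$, the orbit of any iterated preimage of $v'$ contains no critical point and ends at $p$. Choose such a preimage $y$ near $\beta$. Let $\sigma$ be the branch of $f^{-1}$ fixing $\beta$, and let $\tau$ be a branch sending $\beta$ to a point $b\in\partial T$. The set
\[
E=\{\beta,v\}\cup\{\sigma^i(y):i\geq0\}\cup\{f^i(y):i\geq0\}
\]
is compact and misses $\ol T\cup\Gamma c$.

Let $O$ be a small disk about $p$, and let $\psi$ be the branch of $f^{-1}$ fixing $p$, so that $\psi(\ol O)\subset O$. The disk $O$ contains an iterated preimage of $c$ and a component of an iterated preimage of $\ol T$. Their orbits avoid $\ol T\cup\Gamma c$ until they arrive at $c$ and $\ol T$, respectively.

Now choose a small disk $\Omega$ about $c$ and a thin $\Gamma$-invariant Jordan neighborhood $D$ of $\ol T$. Put
\[
X=\ol D\cup\Gamma\ol\Omega,\qquad y_i=\tau(\sigma^{i+i_0}(y))\quad(i\geq1),
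\]
where $i_0$ is large. We can arrange that $X\cap E=\emptyset$ and that, for some $r>0$, the following hold.
\begin{itemize}
\item[(S1)] The sets $\ol D$ and $\zeta\ol\Omega$, $\zeta\in\Gamma$, are pairwise disjoint and miss $\ol B\cup\ol O$. Moreover $\ol T\subset D$ and $\ol\D(c,r)\subset\Omega$.
\item[(S2)] The points $y_i\in D\setminus\ol T$ converge to $b\in\partial T$. The orbit of each $f(y_i)$ avoids $X$ and ends at $p$.
\item[(S3)] For $Y\in\{\Omega,D\}$ there is an inverse branch $\chi_Y:\ol Y\to O$ of some iterate $f^{a_Y}$, with $f^s(\chi_Y(\ol Y))\cap X=\emptyset$ for $0\leq s<a_Y$.
\item[(S4)] There is a quasiconformal $g_0:\C\to\C$ with $g_0(S)=T$, $g_0(\ol\D_5)\subset D$, and $g_0(q^i(0))=y_i$ for all $i\geq1$.
\end{itemize}
Only (S4) needs explanation. Lemma \ref{normalform}, applied to $(S,q)$ and to $(T,\tau\circ\sigma\circ f)$, gives a map sending $S$ to $T$ and $q^i(0)$ to $y_i$ for large $i$. We may assume that it fixes $\infty$. Precompose it with a diffeomorphism which is the identity near $\ol S$ and shrinks $\ol\D_5$ into a thin neighborhood of $\ol S$. Then correct the finitely many remaining points by a diffeomorphism with compact support in $D\setminus\ol T$.

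Keep $\Omega$, $D$, $O$ and $r$ fixed, and continue all other objects holomorphically in $\lambda$. By Lemma \ref{basin}(b), the set $\ol T\cup\{y_i:i\geq1\}$ moves holomorphically. We postcompose $g_0$ with an extension of this motion to $\C$. Then (S1)--(S4) and the conclusion of Lemma \ref{basin}(b) hold on a small closed disk $\MU_0$ centered at $\lambda_0$, and $g_0$ depends holomorphically on $\lambda$. Note that $X$ contains all finite critical points.

\begin{lema}\label{perturb}
Suppose that $f^\nu(c)=p$ at an interior point $\lambda'$ of $\MU_0$, and let $w(\lambda)\in O$ be holomorphic near $\lambda'$. Then for all large $n$ the equation $f^\nu(c)=\psi^n(w)$ has a solution $\lambda^{(n)}$, and $\lambda^{(n)}\to\lambda'$.
\end{lema}

\begin{proof}
The function $f^\nu(c)-p$ is not identically zero. Otherwise $f^{\nu+1}(c)=f^\nu(c)$ would be an identity between rational functions of $c$, and it fails for large $c>0$. Since $\psi^n(w)\to p$ uniformly, Hurwitz's theorem applies.
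\end{proof}

\subsection{A tower of square roots}

Put $Y_1=D$ and $Y_j=\Omega$ for $j\geq2$. Put $V_0=T$ and $N_0=D$. Given maps $g_j$ and integers $n_j$ for $j\geq1$, we write
\[
V_j=g_j(S),\quad V_j'=g_j(-S),\quad N_j=g_j(N),\quad N_j'=g_j(-N),
\]
and $s_j=n_1+\dots+n_j$, with $s_0=0$.

\begin{prop}\label{tower}
There are a constant $K$, closed disks $\MU_0\supset\MU_1\supset\cdots$ with centers $\lambda_j$, and integers $n_j>s_{j-1}$ with the following property. For $j\geq1$ and $\lambda\in\MU_j$ there are a Jordan domain $\Omega_j\ni c$ and a $K$-quasiconformal $g_j:\C\to\C$, depending holomorphically on $\lambda$, such that:
\begin{enumerate}
\item The map $G_j=f^{n_j}|_{\Omega_j}$ is proper of degree two onto $Y_j$, and $G_j\circ g_j=g_{j-1}\circ q$ on $\Sigma\cup(-\Sigma)$. For $\lambda=\lambda_j$ we also have $G_j(c)=g_{j-1}(q(0))$.
\item We have $g_j(0)=c$, $g_j(\ol\D_2)\subset\Omega_j$ and $\ol\Omega_j\cup g_j(\ol\D_5)\subset\D(c,4^{-j-2}r)$. If $j\geq2$, then $\ol\Omega_j\subset\Omega_{j-1}\setminus\ol{N_{j-1}\cup N_{j-1}'}$.
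\item For $0\leq k\leq j-2$, the set $Z_{k,j}=G_{k+1}\circ\dots\circ G_{j-1}(\Omega_j)$ satisfies
\[
\ol Z_{k,j}\subset N_k,\qquad\diam Z_{k,j}<\dist(Z_{k,j},V_k).
\]
Moreover $\ol Z_{0,j}\subset\D(y_{j-1},1/j)$ if $j\geq2$.
\item We have $f^s(\ol\Omega_j)\cap X=\emptyset$ for $s_{j-1}<s<n_j$.
\item All cycles in $\C$ of period at most $j$ are repelling.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the construction has been carried out up to $j-1\geq0$.

\emph{Step 1: the parameter $\lambda_j$.} At $\lambda_{j-1}$, property (1) gives
\begin{equation}\label{centers}
G_{k+1}\circ\dots\circ G_{j-1}(c)=g_k(q^{j-1-k}(0))\in N_k\setminus\ol V_k\qquad(0\leq k\leq j-2).
\end{equation}
None of these points is $c$, and the one with $k=0$ is $y_{j-1}$. By (S2), or by the choice of $\lambda_0$ if $j=1$, there is $\nu>s_{j-1}$ with $f^\nu(c)=p$ such that $f^s(c)\notin X$ for $s>s_{j-1}$. The local degree of $f^\nu$ at $c$ is two.

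Write $Y=Y_j$ and $z=g_{j-1}(q(0))\in Y$. Apply Lemma \ref{perturb} with $w=\chi_Y(z)$, and put $\lambda_j=\lambda^{(n)}$ for a large $n$. Let $n_j=\nu+n+a_Y$, and let $\Omega_j$ be the component of $f^{-\nu}(\psi^n(\chi_Y(Y)))$ containing $c$.

As $n\to\infty$, the domain $\Omega_j$ shrinks to the critical point $c$ of $f_{\lambda_{j-1}}$, and the sets $Z_{k,j}$ shrink to the points \eqref{centers}. So for large $n$ the following hold at $\lambda_j$. The map $G_j:\Omega_j\to Y$ has degree two and $G_j(c)=z$. Property (3) holds, as do the parts of (2) that do not involve $g_j$. Property (4) follows from the choice of $\nu$, (S1) and (S3). Property (5) holds because the free critical points are strictly preperiodic.

\emph{Step 2: the map $g_j$ at $\lambda_j$.} Let $Q(u)=u^2+z$. Since $g_{j-1}$ sends the critical value of $q$ to that of $Q$, it lifts to a homeomorphism $\tilde g$ of $\C$ with the same maximal dilatation, satisfying $Q\circ\tilde g=g_{j-1}\circ q$. There is also a conformal map $\xi:Q^{-1}(Y)\to\Omega_j$ with $G_j\circ\xi=Q$. Put $F=Q^{-1}(g_{j-1}(\ol\D_5))$. This compact set contains $\tilde g(\ol\D_2)$.

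If $j\geq2$, then (2) for $j-1$ gives
\[
\D_R\subset Q^{-1}(Y)\quad\text{and}\quad F\subset\D_{2^{-j}R},\qquad\text{where }R=\sqrt{r/2}.
\]
By \eqref{extension}, $\xi|_F$ extends to a $\frac{1+2^{-j}}{1-2^{-j}}$-quasiconformal homeomorphism $\hat\xi$ of $\C$. If $j=1$, then for large $n$ the set $F$ lies in a fixed compact subset of a fixed smooth Jordan domain contained in $Q^{-1}(D)$. Composing with a Riemann map and using \eqref{extension}, we obtain an extension $\hat\xi$ whose dilatation is bounded independently of $n$.

Put $g_j=\hat\xi\circ\tilde g$. Then $g_j(0)=c$, $g_j(\ol\D_2)\subset\Omega_j$, and $G_j\circ g_j=g_{j-1}\circ q$ on $\ol\D_2$. As $n\to\infty$, the set $g_j(\ol\D_2)$ shrinks to a point while the dilatation stays bounded. Hence $g_j(\ol\D_5)$ shrinks as well, and (2) holds for large $n$. We now fix $n$.

\emph{Step 3: nearby parameters.} For $\lambda$ near $\lambda_j$, let $\Omega_j$ be the component of $f^{-n_j}(Y)$ containing $c$. The compact set $g_{j-1}(\Sigma\setminus\{q(0)\})$ moves holomorphically and misses the critical value $G_j(c)$. So its preimage under $G_j$, together with $c$, moves holomorphically. At $\lambda_j$ this set is $g_j(\Sigma\cup(-\Sigma)\cup\{0\})$. Extend the motion to a motion $H_\lambda$ of $\C$, and replace $g_j$ by $H_\lambda\circ g_j$. The identity in (1) and the equality $g_j(0)=c$ then persist. The remaining conditions are open.

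Choose $\MU_j\subset\MU_{j-1}$ so small that these conditions hold on it and $H_\lambda$ is $(1+2^{-j})$-quasiconformal. The product of all the factors by which the dilatation has increased converges. This gives $K$.
\end{proof}

Fix $\lambda_*\in\bigcap_j\MU_j$. The next lemma says that the critical orbit can enter $X$ only in the way we have prescribed.

\begin{lema}\label{itinerary}
Let $\lambda=\lambda_*$, $j\geq1$ and $0<s<n_j$. Then either $f^s(\Omega_j)\cap X=\emptyset$, or there are $k\geq0$ and $i\geq k+2$ such that
\[
s\geq n_{k+1},\qquad f^{s-n_{k+1}}(\Omega_j)\subset\Omega_{k+1},\qquad f^s(\Omega_j)\subset Z_{k,i}.
\]
\end{lema}

\begin{proof}
We use induction on $j$. For $s>s_{j-1}$, and in particular for $j=1$, apply property (4). Up to time $s_{j-1}$, the orbit of $\Omega_j$ is
\[
\Omega_j\xrightarrow{G_{j-1}}Z_{j-2,j}\xrightarrow{G_{j-2}}\cdots\xrightarrow{G_1}Z_{0,j},
\]
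where $G_{k+1}$ is applied to a subset of $\Omega_{k+1}$. At the end of each arrow the second alternative holds. At the intermediate times of the arrow $G_{k+1}$, apply the induction hypothesis to $\Omega_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Let $\lambda=\lambda_*$. For $j\geq2$ we have $G_j(c)\in Z_{j-1,j+1}\subset\Omega_{j-1}$. So $c$ is recurrent and $\lambda_*\in\Lambda$. Since $J$ is connected and all cycles in $\C$ are repelling, $B$ is the only periodic Fatou component. It is a quasidisk, as $\lambda_*\in\MU_0$. By (3), the points $f^{s_j}(c)$ converge to $b$. Hence $\beta=f(b)\in\omega(c)\cap\partial B$.

By (1), we have $G_j^{-1}(V_{j-1})=V_j\cup V_j'$. Inductively, $V_j$ and $V_j'$ are Fatou components. Let
\[
\MT=\{T\}\cup\{\zeta V_j,\ \zeta V_j':j\geq1,\ \zeta\in\Gamma\},
\]
with the collars $D$, $\zeta N_j$ and $\zeta N_j'$. By (S1) and (2), these collars are pairwise disjoint and lie in $X$. We verify the hypotheses of Lemma \ref{criterion}.

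(i) This holds because all $g_j$ are $K$-quasiconformal.

(ii) Suppose that the pullback of $N(V^*)$ along the orbit of $V$ is not univalent. Then at some time before $t(V)$ it contains a critical point, which must be free. Replace $V$ by a rotation of one of its forward images. By \eqref{symmetry}, we may then assume that $s=t(V)\geq1$ and that the component $W$ of $f^{-s}(N(V^*))$ containing $V$ also contains $c$.

Thus $f^s(c)\in N(V^*)\subset X$. Apply Lemma \ref{itinerary} with $n_j>s$. It gives $k$ such that
\[
f^s(c)\in N_k\quad\text{and}\quad f^{s'}(c)\in\Omega_{k+1},\qquad\text{where }s'=s-n_{k+1}\geq0.
\]
The collars are disjoint, so $V^*=V_k$. The connected set $f^{s'}(W)$ meets $\Omega_{k+1}$ and is mapped by $f^{n_{k+1}}$ into $N_k\subset Y_{k+1}$. Since $\Omega_{k+1}$ is a component of $f^{-n_{k+1}}(Y_{k+1})$, we get $f^{s'}(W)\subset\Omega_{k+1}$. Hence $f^{s'}(V)$ is $V_{k+1}$ or $V_{k+1}'$. This gives $t(V)\leq s'<s$, a contradiction.

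(iii) A forward image $W$ of a member of $\MT$ is either $B$, or a member of $\MT$, or a subset of $\zeta f^s(\Omega_j)$ for some $\zeta\in\Gamma$ and $0<s<n_j$. Suppose that $W\neq A$ meets $N(A)$. The first two cases are impossible, because $B$ misses $X$ and the collars are disjoint. In the third case, Lemma \ref{itinerary} gives $W\subset\zeta Z_{k,i}\subset\zeta N_k$. So $A=\zeta V_k$, and (3) yields
\[
\diam W\leq\diam Z_{k,i}<\dist(Z_{k,i},V_k)\leq\dist(W,A).
\]

Lemma \ref{criterion} and Theorem \ref{Bonk} complete the proof.
\end{proof}

\subsection{A carpet which cannot be made round}

We now let the critical orbit approach $\partial T$ in the same way, but without returning to $\Omega$.

\begin{proof}[Proof of Theorem \ref{examples}(b)]
We construct nested closed disks $\MU_j'$ with centers $\lambda_j'$, starting from $\MU_0'=\MU_0$. At each $\lambda_j'$, the orbit of $f(c)$ will avoid $\Gamma\ol\Omega\cup\ol B$ and end at $p$.

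Given $\lambda_{j-1}'$, apply Lemma \ref{perturb} with $w=\chi_D(y_j)$, and put $\lambda_j'=\lambda^{(n)}$ for a large $n$. By (S1)--(S3), the new orbit has the required properties, and it passes through $y_j$. Choose $\MU_j'\subset\MU_{j-1}'$ so small that, for all parameters in it:
\begin{itemize}
\item $f^s(c)\notin\Gamma\ol\Omega\cup\ol B$ for $1\leq s\leq j$;
\item some iterate of $c$ lies in $\D(y_j,1/j)$;
\item all cycles in $\C$ of period at most $j$ are repelling.
\end{itemize}

Let $\lambda=\lambda_{**}\in\bigcap_j\MU_j'$. The orbits of the free critical values avoid $\Gamma\Omega\cup\ol B$, and hence also $\ol T$. The orbit of $c$ accumulates at $b$ and therefore at $\beta\in\partial B$. So $\lambda\in\Lambda$, no free critical point is recurrent, and $B$ is the only periodic Fatou component.

Thus $f$ is semi-hyperbolic, that is, $J$ contains no parabolic point and no recurrent critical point. A connected Julia set of such a map is locally connected \cite{Mih11}. So the diameters of the Fatou components tend to zero.

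No iterate of $f$ has a critical value in $\ol T$. Hence the components of $f^{-n}(\ol T)$ are closed Jordan disks. Since $\ol T\cap\ol B=\emptyset$, these disks, for all $n\geq0$, are disjoint from each other and from $\ol B$. Therefore $J$ is a carpet. By Theorem \ref{general}, it is not q.s.\ equivalent to a round one.
\end{proof}

\end{document}
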